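\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dv}{\operatorname{div}}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title[The conductivity problem with highly conducting interfaces]{The conductivity problem with highly conducting interfaces in dimensions three and higher}
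\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two convex inclusions at distance $\ve$ in $\bR^n$, $n\ge3$, with imperfect bonding interfaces of high-conductivity type. Fukushima, Ji, Kang, and Li conjectured that the gradient of the potential stays bounded as $\ve\to0$. We determine exactly when this is true. Let $\kappa$ be the sum of the reciprocal surface conductances at the two closest points, and let $H$ be the sum of all the principal curvatures there. The gradient is bounded if $\kappa>H$. For generic data it blows up like $\ve^{\alpha/2-1}$ if $\kappa<H$, where $\alpha\in(0,2)$ is given by a principal eigenvalue on $\bS^{n-2}$. If $\kappa=H$, the generic rate is $|\log\ve|$, except in one explicit case in which the gradient is bounded. We also find the leading term of the gradient, and a second threshold, $\alpha=1$, at which the field starts to blow up inside the inclusions. No symmetry or umbilicity is assumed.
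\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The electric field in a composite can be much stronger between two nearly touching inclusions than elsewhere. For perfectly bonded inclusions at distance $\ve$, the size of this effect is known. If the conductivities are positive and finite, the field is bounded uniformly in $\ve$ \cite{LV,LN}. Between perfect conductors it is of order $\ve^{-1/2}$ for $n=2$, $|\ve\log\ve|^{-1}$ for $n=3$, and $\ve^{-1}$ for $n\ge4$ \cite{AKL,BLY}. Between insulators in dimensions $n\ge3$, the rate is determined by an eigenvalue problem on $\bS^{n-2}$ \cite{DLY1,DLY2}. We refer to the surveys \cite{Kang,DY}.

A thin coating on an inclusion is modeled by an imperfect interface \cite{BM,TR}. Let the matrix have conductivity $1$ and the inclusion conductivity $k$. Let $\nu$ be the normal pointing out of the inclusion, and let $+$ and $-$ denote limits from outside and inside. A poorly conducting coating leads to the low-conductivity (LC) condition
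\[
\partial_\nu u|_+=k\,\partial_\nu u|_-=\gamma^{-1}(u|_+-u|_-).
\]
A highly conducting coating carries a surface current. It leads to the high-conductivity (HC) condition
\begin{equation}\label{HC}
u|_+=u|_-,\qquad k\,\partial_\nu u|_--\partial_\nu u|_+=\dv_S(\beta\nabla_Su),
\end{equation}
where $\beta>0$ is the surface conductance, and $\nabla_S$, $\dv_S$ are the surface gradient and divergence.

Fukushima, Ji, Kang, and Li \cite{FJKL} posed the two-inclusion problem for both conditions in every dimension. They conjectured that $\nabla u$ is bounded independently of $\ve$ whenever the bonding parameter stays away from zero, and they singled out the cases $k=\infty$ for LC and $k=0$ for HC interfaces. They proved this for two equal disks and one direction of the applied field.

Since then the LC problem has been studied in detail. For $k=\infty$, Dong, Yang, and Zhu \cite{DYZ1} showed that the gradient is bounded for small $\gamma$ and can blow up for large $\gamma$, and they found the threshold under symmetry assumptions. The dependence on small $\gamma$ was determined by Dong, Li, and Zhao \cite{DLZ}. Very recently, Dong, Yang, and Zhu \cite{DYZ2} treated finite $k$ and discovered a logarithmic blow-up at the threshold.

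In the plane, harmonic conjugation turns an HC interface into an LC interface. The results of \cite{DYZ1,DYZ2} therefore describe the planar HC problem as well. There is no such duality for $n\ge3$. HC interfaces in three dimensions have been studied in connection with effective properties and neutral inclusions \cite{TR,BM,EFJ}. To our knowledge, however, neither a gradient bound nor an example of blow-up is available for nearly touching inclusions, even for two balls, apart from the neutral case in which the solution is linear.

In this paper we solve the HC problem for $n\ge3$. We allow arbitrary relatively strictly convex inclusions, conductivities in $[0,\infty)$, and variable surface conductances.

\subsection{Problem setup and notation}
Let $n\ge3$ and $d=n-1$. We write $x=(x',x_n)$, and denote balls in $\bR^d$ by $B_r$ and balls in $\bR^n$ by $\bB_r$. Let $\Omega\subset\bR^n$ be a smooth bounded domain. Fix $\sigma\in(0,1)$ and convex $C^{2,\sigma}$ domains
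\[
\cD_1^0\subset\{x_n>0\},\qquad \cD_2^0\subset\{x_n<0\}
\]
whose closures lie in $\Omega$ and contain the origin. Near the origin, $\partial\cD_i^0$ is the graph of a function $h_i$ over $B_{2R_0}$. We assume that
\begin{equation}\label{Q}
h_1(x')-h_2(x')=Q(x')+O(|x'|^{2+\sigma}),
\end{equation}
where $Q$ is a positive definite quadratic form. We take $R_0\le1/4$ so small that $h_1-h_2\ge Q/2$ and $|\nabla h_i|\le1/2$ in $B_{2R_0}$.

For small $\ve\in(0,R_0^2)$, put $P_1=\frac\ve2e_n$, $P_2=-\frac\ve2e_n$, and
\[
\cD_i=\cD_i^0+P_i,\qquad S_i=\partial\cD_i,\qquad S=S_1\cup S_2,\qquad \widetilde\Omega=\Omega\setminus\overline{\cD_1\cup\cD_2}.
\]
The corresponding sets for $\ve=0$ are $S_i^0$, $S^0$, and $\widetilde\Omega^0$. Functions on $\overline{\cD_i}$ are identified with functions on $\overline{\cD_i^0}$ by translation. The narrow region and its width are
\[
\Omega_r=\Big\{|x'|<r,\ -\frac\ve2+h_2(x')<x_n<\frac\ve2+h_1(x')\Big\},\qquad \delta=\ve+h_1-h_2.
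\]
Functions on the upper and lower boundaries of $\Omega_{2R_0}$ are regarded as functions of $x'$.

Let $k_1,k_2\in[0,\infty)$, and let $\beta_i\in C^{1,\sigma}(S_i^0)$ be positive. For $\varphi\in C(\partial\Omega)$, we look for $u\in C(\overline\Omega)$ such that
\begin{equation}\label{main}
\begin{cases}
\Delta u=0&\text{in }\Omega\setminus S,\\
\cT u:=-\dv_S(\beta_i\nabla_Su)+k_i\partial_\nu u|_--\partial_\nu u|_+=0&\text{on }S_i,\quad i=1,2,\\
u=\varphi&\text{on }\partial\Omega.
\end{cases}
\end{equation}
This problem has a unique solution; see Lemma \ref{lem:max}.

We use the weights
\[
\rho(x)=(\ve+|x|^2)^{1/2},\qquad \rho(x')=(\ve+|x'|^2)^{1/2}.
\]
They are comparable in $\Omega_{2R_0}$, and $\delta$ is comparable to $\rho^2$. For $b\ge0$, let
\[
\omega_b(t)=\begin{cases}t^{b-1},&b<1,\\ 1+|\log t|,&b=1,\\ 1,&b>1.\end{cases}
\]
We write $\|\varphi\|$ for $\|\varphi\|_{L^\infty(\partial\Omega)}$. Positive constants $C$ and $c$ may depend on $n$, $\sigma$, $R_0$, $\Omega$, $\cD_i^0$, $k_i$, $\beta_i$, and the exponents in the statement at hand. They never depend on $\ve$.

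\subsection{Main results}
Let $\beta_i^0=\beta_i(0')$, and define
\[
\kappa=\frac1{\beta_1^0}+\frac1{\beta_2^0},\qquad H=\Delta Q,\qquad \Theta=k_1+k_2+\Big|\nabla\log\frac{\beta_1}{\beta_2}(0')\Big|.
\]
Thus $H$ is the sum of the principal curvatures of $S_1$ at $P_1$ and of $S_2$ at $P_2$. For constant conductances, $\Theta=0$ means that both inclusions are insulators.

Let $\lambda_1>0$ be the first eigenvalue of $-\Delta_{\bS^{n-2}}+\kappa/Q(\xi)$ on $\bS^{n-2}$, and let $Y>0$ be its eigenfunction with $\max Y=1$. Set
\begin{equation}\label{alpha}
\alpha=\frac{-(n-3)+\sqrt{(n-3)^2+4\lambda_1}}2>0.
\end{equation}
The numbers $\alpha-2$ and $\kappa-H$ have the same sign; see Lemma \ref{lem:special}.

\begin{theorem}\label{thm:upper}
Let $n\ge3$, and let $u$ be the solution of \eqref{main}. Then in $\Omega_{R_0}$,
\begin{itemize}
\item when $\kappa>H$, or when $\kappa=H$ and $\Theta=0$,
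\[
|\nabla u(x)|\le C\|\varphi\|;
\]
\item when $\kappa=H$ and $\Theta>0$,
\[
|\nabla u(x)|\le C\|\varphi\|\,|\log(\ve+|x'|^2)|;
\]
\item when $\kappa<H$,
\[
|\nabla u(x)|\le C\|\varphi\|\,(\ve+|x'|^2)^{\frac\alpha2-1}.
\]
\end{itemize}
In all cases,
\begin{equation}\label{inside}
|\nabla u(x)|\le C\|\varphi\|\,\omega_\alpha(\rho(x))\quad\text{in }\cD_1\cup\cD_2.
\end{equation}
\end{theorem}

The next result gives the leading term. Let $W$ be the unique solution of
\begin{equation}\label{W}
-\Delta W+\frac{\kappa W}{1+Q}=0\ \text{ in }\bR^{n-1},\qquad \lim_{|y|\to\infty}\frac{W(y)}{|y|^\alpha Y(y/|y|)}=1.
\end{equation}
The function $W_\ve(x')=\ve^{\alpha/2}W(x'/\sqrt\ve)$ is positive and comparable to $\rho^\alpha$.

\begin{theorem}\label{thm:asym}
There is a bounded linear functional $\cA$ on $C(\partial\Omega)$, independent of $\ve$, with the following property. Let $u$ solve \eqref{main} with $\varphi$ fixed. Then, as $\ve+|x'|^2\to0$ with $x\in\Omega_{R_0}$,
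\begin{itemize}
\item when $\kappa>H$,
\[
\partial_nu(x)=\frac{\cA(\varphi)}{\kappa-H}+o(1);
\]
\item when $\kappa=H$,
\[
\nabla u(x)=\frac{H\,|\log(\ve+|x'|^2)|}{H^2+2|\nabla^2Q|^2}\,\big(\cA(\varphi)e_n+o(1)\big),
\]
where $|\nabla^2Q|$ is the Frobenius norm;
\item when $\kappa<H$,
\[
\nabla u(x)=\frac{W_\ve(x')}{\ve+Q(x')}\,\big(\cA(\varphi)e_n+o(1)\big).
\]
\end{itemize}
\end{theorem}

The blow-up rates of Theorem \ref{thm:upper} are attained in every configuration, for all boundary data outside a closed hyperplane.

\begin{theorem}\label{thm:lower}
Assume that $\kappa<H$ or $\Theta>0$. Then $\cA\not\equiv0$. If $\cA(\varphi)\ne0$, there is $c>0$, depending also on $\varphi$, such that for all small $\ve$,
\begin{itemize}
\item when $\kappa=H$, $\ |\nabla u(0)|\ge c\,|\log\ve|$;
\item when $\kappa<H$, $\ |\nabla u(0)|\ge c\,\ve^{\frac\alpha2-1}$;
\item when $\alpha\le1$, $\ \|\nabla u\|_{L^\infty(\cD_i)}\ge c\,\omega_\alpha(\sqrt\ve)$ for $i=1,2$.
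\end{itemize}
If, in addition, the reflection $x_n\mapsto-x_n$ preserves $\Omega$ and exchanges $(\cD_1,k_1,\beta_1)$ with $(\cD_2,k_2,\beta_2)$, then $\cA(x_n)>0$.
\end{theorem}

In Section \ref{sec:whole} we transfer these theorems to the whole space, which is the setting of \cite{FJKL}. The conjectured bound holds for all applied fields if and only if either $\kappa>H$, or $\kappa=H$ and $\Theta=0$.

\begin{remark}
If $Q=\mu|x'|^2$, then $\lambda_1=\kappa/\mu$. The threshold for blow-up in the gap is $\kappa=2(n-1)\mu$, and the threshold for blow-up in the inclusions is $\kappa=(n-2)\mu$. For two unit balls in $\bR^3$ with a common constant conductance $\beta$, we get $\alpha=\sqrt{2/\beta}$. The field in the gap is then of order
\[
\ve^{\frac1{\sqrt{2\beta}}-1}\qquad\text{for }\beta>\tfrac12,
\]
whatever the conductivities of the balls. The field inside the balls blows up as well when $\beta\ge2$.
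\end{remark}

\subsection{Novelty, main difficulties, and organization}
The strategy comes from \cite{DYZ2}. There the fields in the inclusions are treated as unknown data for a reduced equation in $x'$, in which the interface term scales like the principal part. The regularity inside and outside the inclusions is improved in turn, and the logarithm arises when the leading Taylor term of the forcing resonates with a homogeneous solution.

Three new issues arise for HC interfaces. First, the right unknown is the potential drop $w$ across the gap, rather than the vertical average used in \cite{DYZ1,DYZ2}. It satisfies
\[
-\Delta w+\frac{\kappa}{\ve+Q}\,w=\text{forcing}.
\]
As in \cite{DLY2}, the exponent comes from an eigenvalue problem on the sphere. Here the relevant eigenfunction is positive, so barriers can replace spherical harmonics. The threshold is explicit for every $Q$ because $\ve+Q$ is a positive homogeneous solution exactly when $\kappa=H$.

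Second, the forcing contains the normal derivatives from inside the inclusions. These are nonlocal in the traces and, unlike in the LC problem, may be unbounded. We control them by weighted estimates for a Venttsel problem on one inclusion.

Third, a general configuration offers no explicit subsolution. We prove that $\cA\not\equiv0$ by constructing an approximate singular solution and reproducing its error with boundary data, through a Runge approximation. For this reason we allow a surface source in the a priori estimates.

Section \ref{sec:prelim} contains the maximum principle and the estimates for one inclusion. Section \ref{sec:rough} gives a first gradient bound, and Section \ref{sec:reduction} derives and studies the reduced equation. Theorems \ref{thm:upper} and \ref{thm:asym} are proved in Section \ref{sec:upper}, and Theorem \ref{thm:lower} in Section \ref{sec:opt}. Section \ref{sec:whole} treats the whole space. Appendix \ref{app} constructs the barriers and special solutions.

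\section{Preliminaries}\label{sec:prelim}

Fix $p=2d$, so that $W^{2,p}(S)\subset C^{1,1/2}(S)$. We call $u\in C(\overline\Omega)$ \emph{admissible} if it is harmonic in $\Omega\setminus S$ and its traces $f_i=u|_{S_i}$ belong to $W^{2,p}(S_i)$. Such a function is $C^{1,1/2}$ up to $S$ from both sides. We use the classical Schauder and $L^p$ estimates of \cite[Chapters 6, 8, 9]{GT} without further reference.

If $u$ is admissible, and $v$ is Lipschitz and vanishes near $\partial\Omega$, then
\begin{equation}\label{energy}
\int_Sv\,\cT u=\cE(u,v):=\int_{\widetilde\Omega}\nabla u\cdot\nabla v+\sum_{i=1}^2\Big(k_i\int_{\cD_i}\nabla u\cdot\nabla v+\int_{S_i}\beta_i\nabla_Su\cdot\nabla_Sv\Big).
\end{equation}
For $\psi\in L^\infty(S)$ and $\tau\in(0,2)$, let $\|\psi\|_\tau=\|\rho^{2-\tau}\psi\|_{L^\infty(S)}$.

Let $\Phi_\ve[\varphi]$ be the function that is harmonic in $\widetilde\Omega$, equals $\varphi$ on $\partial\Omega$, and vanishes on $\overline{\cD_1\cup\cD_2}$. Here $\ve=0$ is allowed. Comparison with the harmonic function in $\Omega\setminus\overline{\cD_i}$ with boundary values $\|\varphi\|$ on $\partial\Omega$ and $0$ on $S_i$ gives
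\begin{equation}\label{Phi}
\big|\partial_\nu\Phi_\ve[\varphi]|_+\big|\le C\|\varphi\|\quad\text{on }S\setminus\{0\}.
\end{equation}

\begin{lemma}\label{lem:max}
For $\varphi\in C(\partial\Omega)$ and $\psi\in L^\infty(S)$, there is a unique admissible $u$ with $\cT u=\psi$ on $S$ and $u=\varphi$ on $\partial\Omega$. For every $\tau\in(0,2)$,
\begin{equation}\label{max}
\|u\|_{L^\infty(\Omega)}\le\|\varphi\|+C\|\psi\|_\tau.
\end{equation}
\end{lemma}

\begin{proof}
Let $v$ be Lipschitz and vanish near $\partial\Omega$, and extend it by zero. By convexity, the upward vertical rays starting from $S_1\cap\{\nu_n>1/2\}$ do not meet the inclusions. Integration along them bounds the $L^2$ norm of $v$ on this set by $C\|\nabla v\|_{L^2(\widetilde\Omega)}$. The same holds for $S_2\cap\{\nu_n<-1/2\}$. The Poincar\'e inequality on $S_i$ then gives
\begin{equation}\label{coercive}
\|v\|_{H^1(S)}^2\le C\cE(v,v).
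\end{equation}
For $t>\|\varphi\|$, take $v=(\pm u-t)_+$ in \eqref{energy}. We get $\|v\|_{H^1(S)}^2\le C\int_S|\psi|v$. Stampacchia's level set iteration \cite{St} on the $d$-dimensional manifold $S$ yields
\[
\sup_S|u|\le\|\varphi\|+C\|\psi\|_{L^m(S)}\quad\text{for any }m>d/2.
\]
If also $m<d/(2-\tau)$, then $\|\psi\|_{L^m(S)}\le C\|\psi\|_\tau$. The maximum principle for harmonic functions now gives \eqref{max}, and hence uniqueness.

For existence, we subtract $\Phi_\ve[\varphi]$ and assume $\varphi=0$. The map $u|_S\mapsto\cT u$ from $W^{2,p}(S)$ to $L^p(S)$ is a compact perturbation of $-\dv_S(\beta_i\nabla_S\,\cdot\,)$. Indeed, for fixed $\ve$ both normal derivatives are bounded by a multiple of $\|u\|_{C^{1,1/4}(S)}$. The map is therefore Fredholm of index zero. Since it is injective, it is onto.
\end{proof}

For $x\in S_i$ and a function $f$ on $S_i$, set
\[
\cN_rf(x)=\sup_{S_i\cap\bB_r(x)}|\nabla_Sf|+r\Big(\fint_{S_i\cap\bB_r(x)}|\nabla_S^2f|^p\Big)^{1/p}.
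\]
In the next two lemmas, $u$ is harmonic in $\cD_i$ with trace $f\in W^{2,p}(S_i)$, the number $k$ is $0$ or $k_i$, and
\[
q:=-\dv_S(\beta_i\nabla_Sf)+k\,\partial_\nu u|_-.
\]
The first lemma is a standard estimate for Venttsel problems; compare \cite{LT}.

\begin{lemma}\label{lem:local}
There is $r_0>0$ such that for $x\in S_i$ and $0<r\le r_0$,
\[
\cN_rf(x)+\sup_{\cD_i\cap\bB_r(x)}|\nabla u|\le C\Big(r^{-1}\osc_{\cD_i\cap\bB_{2r}(x)}u+r\|q\|_{L^\infty(S_i\cap\bB_{2r}(x))}\Big).
\]
If $u$ is admissible and $\bB_{2r}(x)\subset\Omega$ does not meet the other inclusion, the same estimate holds with $\cT u$ in place of $q$ and $\Omega$ in place of $\cD_i$.
\end{lemma}

\begin{proof}
Subtract a constant from $u$ and rescale to $r=1$. The normal derivatives in the equation are then multiplied by $r\le r_0$. Let $F$ be the sum of the supremum norms of the rescaled $u$ and $q$ in $\bB_2$, and let $X(s)=\|f\|_{W^{2,p}(S_i\cap\bB_s)}$. We apply the $W^{2,p}$ estimate on the surface, and bound the normal derivatives by the $C^{1,1/4}$ estimate for the Dirichlet problem. For $1\le s<t\le2$ and some $m>0$, this gives
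\[
X(s)\le C(t-s)^{-m}\big(F+\|f\|_{C^{1,1/4}(S_i\cap\bB_t)}\big)\le C(t-s)^{-m}\big(F+F^{1/6}X(t)^{5/6}\big).
\]
Hence $X(s)\le\frac12X(t)+C(t-s)^{-6m}F$. The usual iteration gives $X(3/2)\le CF$. The Dirichlet estimate then bounds $\nabla u$ in $\bB_1$.
\end{proof}

Fix $c_0\in(0,1/8)$ with $c_0\rho\le r_0$ in $\Omega$, and write $\cN f(x)=\cN_{c_0\rho(x)}f(x)$.

\begin{lemma}\label{lem:inclusion}
Let $0\le b<2$. If $|u|\le M$ in $\cD_i$ and $|q|\le M\rho^{b-2}$ on $S_i$, then
\begin{equation}\label{incl}
|\nabla u|\le CM\omega_b(\rho)\ \text{ in }\cD_i,\qquad \cN f\le CM\omega_b(\rho)\ \text{ on }S_i.
\end{equation}
If $b>1$, then also $\|u\|_{C^{1,(b-1)/2}(\overline{\cD_i})}\le CM$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:local} and the interior gradient estimate, \eqref{incl} follows from
\begin{equation}\label{modulus}
|u(x)-u(y)|\le CMt\,\omega_b(t)\quad\text{for }x,y\in\cD_i,\ |x-y|\le t.
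\end{equation}
This is trivial for $b=0$, so let $b>0$.

Let $\Lambda$ be the Dirichlet-to-Neumann map of $\cD_i$. For $d/2<m<\infty$, it maps $W^{2,m}(S_i)$ boundedly into $W^{1-1/m,m}(S_i)$, and hence compactly into $L^m(S_i)$. Therefore
\[
T=-\dv_S(\beta_i\nabla_S\,\cdot\,)+k\Lambda+1:\ W^{2,m}(S_i)\to L^m(S_i)
\]
is Fredholm of index zero. An element of its kernel lies in all these spaces by bootstrapping, and it vanishes by the energy identity. So $T$ is invertible, and it does not depend on $\ve$.

For $s\in(0,2)\setminus\{1\}$, take $m=d/(2-s)$. By the Sobolev embedding and the H\"older estimates for the Dirichlet problem, the harmonic extension $u_F$ of $T^{-1}F$ satisfies
\begin{equation}\label{Cs}
\|u_F\|_{C^s(\overline{\cD_i})}\le C\|F\|_{L^{d/(2-s)}(S_i)}.
\end{equation}
Here $C^s$ means $C^{1,s-1}$ if $s>1$.

Now $u=u_F$ with $F=q+f$, and $|F|\le CM\rho^{b-2}$. If $b>1$, then \eqref{Cs} with $s=(b+1)/2$ proves the last assertion and \eqref{modulus}.

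Let $0<b\le1$. Put $r_j=2^j\sqrt\ve$ for $j\ge0$, let $F_j$ be the restriction of $F$ to $\{r_j\le\rho<2r_j\}$, and let $u_j=u_{F_j}$. Only indices with $r_j\le C$ occur. By \eqref{Cs}, $\|u_j\|_{C^s}\le CMr_j^{b-s}$. Interpolation between $s=1/2$ and $s=3/2$ gives $\|\nabla u_j\|_{L^\infty}\le CMr_j^{b-1}$. We use this for $r_j\ge t$, and the bound with $s=b/2$ for $r_j<t$. Then
\[
|u(x)-u(y)|\le CM\Big(\sum_{r_j<t}r_j^{b/2}t^{b/2}+t\sum_{t\le r_j\le C}r_j^{b-1}\Big)\le CMt\,\omega_b(t).\qedhere
\]
\end{proof}

\section{\texorpdfstring{$\ve^{-1}$}{1/epsilon} estimate}\label{sec:rough}

Let $u$ be admissible. The potential drop and the mean vertical field in the gap are
\[
w(x')=f_1(x')-f_2(x'),\qquad E(x')=\frac{w(x')}{\delta(x')}.
\]
For $x'\in B_{R_0}$, let $x^1\in S_1$ and $x^2\in S_2$ be the endpoints of the vertical segment in the gap over $x'$, and put
\[
N(x')=\cN f_1(x^1)+\cN f_2(x^2)+\|u\|_{L^\infty(\Omega)}.
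\]
With $r=c_0\rho(x')/2$, Morrey's inequality gives
\begin{equation}\label{morrey}
\sup_{B_r(x')}|\nabla f_i|+r^{1/2}[\nabla f_i]_{C^{1/2}(B_r(x'))}+r\Big(\fint_{B_r(x')}|\nabla^2f_i|^p\Big)^{1/p}\le CN(x').
\end{equation}

The next lemma uses only that $u$ is harmonic in the gap. It rests on the familiar exponential decay in narrow regions; compare \cite{LLBY}.

\begin{lemma}\label{lem:gap}
Let $u$ be admissible, and let $K=|\nabla w|+\rho|E|+\rho^{1/2}N$. Then
\begin{equation}\label{gap}
\big|\nabla u(x)-(\nabla f_2(x'),E(x'))\big|\le CK(x')\quad\text{in }\Omega_{R_0}.
\end{equation}
Consequently, over $B_{R_0}$,
\begin{equation}\label{flux}
\big|\partial_\nu u|_++E\big|\le CK\ \text{ on }S_1,\qquad \big|\partial_\nu u|_+-E\big|\le CK\ \text{ on }S_2,
\end{equation}
and
\begin{equation}\label{gap2}
|\nabla u-Ee_n|\le C(N+\rho|E|)\quad\text{in }\Omega_{R_0}.
\end{equation}
\end{lemma}

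\begin{proof}
Fix $x_0'\in B_{R_0}$. In this proof $\rho$, $r$, $\delta$, $E$, $N$, and $K$ are evaluated at $x_0'$. If $\rho$ is bounded below, \eqref{gap} follows from \eqref{morrey} and the classical gradient estimates. So we may assume that $\rho$ is small.

Subtract from $u$ the affine function with gradient $(\nabla f_2(x_0'),E)$ that agrees with $u$ at $x_0^2$. It also agrees with $u$ at $x_0^1$. Call the difference $v$ and its traces $v_1,v_2$. Then $v_i(x_0')=0$ and $\nabla v_i=\nabla f_i-\nabla f_2(x_0')-E\nabla h_i$. By \eqref{morrey},
\begin{equation}\label{traces}
|\nabla v_i(x_0')|+\delta^{1/2}[\nabla v_i]_{C^{1/2}(B_r(x_0'))}\le CK.
\end{equation}

For $t\le r$, let $m(t)$ be the supremum of $|v|$ in the part of the gap over $B_t(x_0')$. Let $a(t)$ be the supremum of $|v_1|$ and $|v_2|$ in $B_t(x_0')$. Since $\delta|E|\le2N$, we have $m(r)\le CN$. The function $(|v|-a(t))_+$, extended by zero outside the gap, is subharmonic in $B_t(x_0')\times\bR$.

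The width of the gap over $B_r(x_0')$ is comparable to $\delta$. Let $\ell=C_1\delta$, with $C_1$ so large that the gap fills at most half of any ball of radius $\ell$ contained in $B_r(x_0')\times\bR$. The mean value inequality gives
\[
m(t-\ell)\le a(t)+\tfrac12m(t)\quad\text{for }\ell<t\le r.
\]
By \eqref{traces}, $a(j\ell)\le Cj^{3/2}K\delta$. Since $r/\ell\ge c/\rho$, iteration yields
\[
m(\ell)\le CK\delta\sum_{j\ge1}2^{-j}j^{3/2}+C\,2^{-c/\rho}N\le CK\delta.
\]
Now rescale the part of the gap over $B_\ell(x_0')$ by $\delta$. The $C^{1,1/2}$ estimate for the Dirichlet problem and \eqref{traces} give $|\nabla v|\le CK$ on the segment over $x_0'$. This is \eqref{gap}.

The other two estimates follow, because $|\nabla w|\le CN$, $\nu=-e_n+O(\rho)$ on $S_1$, and $\nu=e_n+O(\rho)$ on $S_2$.
\end{proof}

\begin{proposition}\label{prop:rough}
Let $u$ be admissible, with $|u|\le M$ in $\Omega$ and $|\cT u|\le M\rho^{-2}$ on $S$. Then
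\[
|\nabla u|\le CM\rho^{-2}\ \text{ in }\Omega_{R_0},\qquad \big|\partial_\nu u|_+\big|\le CM\rho^{-2}\ \text{ on }S.
\]
Moreover, for each $\rho_1>0$, the $W^{2,p}$ norms of $f_i$ and the piecewise $C^{1,1/2}$ norm of $u$ on $\{\rho\ge\rho_1,\ \operatorname{dist}(\cdot,\partial\Omega)\ge\rho_1\}$ are at most $C(\rho_1)M$.
\end{proposition}

\begin{proof}
A point of $S_i$ with $\rho\ge\rho_1/2$ has distance at least $c(\rho_1)$ from the other inclusion. So the last assertion follows from the second part of Lemma \ref{lem:local} and the classical estimates.

Let $X=\max_i\sup_{S_i}\rho\,\cN f_i$, which is finite. By \eqref{gap2},
\begin{equation}\label{rough1}
|\nabla u|\le C(M\rho^{-2}+X\rho^{-1})\quad\text{in }\Omega_{R_0}.
\end{equation}
Let $x\in S_i$ with $\rho(x)<\rho_1$, where $\rho_1$ is small. We apply the first part of Lemma \ref{lem:local} with $q=\cT u+\partial_\nu u|_+$ and $r=c_0\rho(x)$. By \eqref{rough1},
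\[
\rho(x)\,\cN f_i(x)\le CM+C\rho_1X,
\]
with $C$ independent of $\rho_1$. At the remaining points of $S_i$, the left-hand side is at most $C(\rho_1)M$. Choosing $C\rho_1\le1/2$, we get $X\le CM$. The proposition now follows from \eqref{rough1}.
\end{proof}

\section{A dimensional reduction for the potential drop}\label{sec:reduction}

Let
\[
L=-\Delta+\frac{\kappa}{\ve+Q(x')}\quad\text{on }\bR^d.
\]
For an admissible $u$, we collect the first-order terms on $S_i$ in
\[
J_i=\nabla\log\beta_i\cdot\nabla f_i-\frac{k_i}{\beta_i}\,\partial_\nu u|_-.
\]
Whenever $\pm$ occurs together with the index $i$, the upper sign refers to $i=1$.

\begin{lemma}\label{lem:reduction}
Let $u$ be admissible, and let $\psi_i=\cT u|_{S_i}$. Then almost everywhere in $B_{R_0}$,
\begin{equation}\label{fi}
-\Delta f_i\pm\frac{w}{\beta_i^0(\ve+Q)}=\frac{\psi_i}{\beta_i}+J_i+G_i,
\end{equation}
where
\begin{equation}\label{Gi}
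|G_i|\le C\big(\rho^2|\nabla^2f_i|+|\nabla w|+\rho^\sigma|E|+\rho^{1/2}N\big).
\end{equation}
In particular,
\begin{equation}\label{eqw}
Lw=\frac{\psi_1}{\beta_1}-\frac{\psi_2}{\beta_2}+J_1-J_2+G_1-G_2.
\end{equation}
\end{lemma}

\begin{proof}
In the coordinates $x'$, the metric of $S_i$ is $I+\nabla h_i\otimes\nabla h_i$. Hence
\[
\beta_i^{-1}\dv_S(\beta_i\nabla_Sf_i)=\Delta f_i+\nabla\log\beta_i\cdot\nabla f_i+O\big(|x'|^2|\nabla^2f_i|+|x'||\nabla f_i|\big).
\]
By \eqref{flux} and \eqref{Q},
\[
-\beta_i^{-1}\partial_\nu u|_+=\pm\frac E{\beta_i}+O(K)=\pm\frac{w}{\beta_i^0(\ve+Q)}+O(K+\rho^\sigma|E|).
\]
Inserting both formulas into the definition of $\cT u$ gives \eqref{fi}. Subtracting the two equations \eqref{fi} gives \eqref{eqw}.
\end{proof}

The following facts about $L$ are proved in Appendix \ref{app}.

\begin{lemma}\label{lem:special}
\begin{itemize}
\item[(i)] The numbers $\alpha-2$ and $\kappa-H$ have the same sign.
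\item[(ii)] For $b\ge0$ with $b\ne\alpha$, there is a smooth function $\Psi_{b,\ve}$ such that $L\Psi_{b,\ve}\ge\rho^{b-2}$ and $|\Psi_{b,\ve}|\le C\rho^b$.
\item[(iii)] Problem \eqref{W} has a unique solution. We have $LW_\ve=0$, $W_\ve\ge c\rho^\alpha$, and $|\nabla^jW_\ve|\le C\rho^{\alpha-j}$ for $j=0,1,2$. As $\ve\to0$, $W_\ve$ converges to $W_0:=|x'|^\alpha Y(x'/|x'|)$ in $C^2_{\rm loc}(\bR^d\setminus\{0\})$.
\item[(iv)] If $\kappa=H$, there is a smooth function $V_\ve$ such that
\[
LV_\ve=1,\qquad |V_\ve+c_*(\ve+Q)\log\rho|\le C\rho^2,\qquad c_*=\frac{2H}{H^2+2|\nabla^2Q|^2}.
\]
\end{itemize}
\end{lemma}

The second derivatives in \eqref{Gi} are controlled only on average. For a function $G$ on $B_{R_0}$, we therefore write $G=O_p(M\rho^s)$ if
\[
\|G\|_{L^p(B_{R_0}\cap\{t\le\rho<2t\})}\le CMt^{s+d/p}\quad\text{for all }t\ge\sqrt\ve.
\]
By \eqref{morrey} and a covering argument, the bound $N\le M\rho^s$ implies $\rho\nabla^2f_i=O_p(M\rho^s)$.

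\begin{lemma}\label{lem:compare}
Let $b\ge0$ with $b\ne\alpha$, and let $v\in W^{2,p}(B_{R_0})$ satisfy $Lv=O_p(M\rho^{b-2})$. Then for $\sqrt\ve\le R\le R_0$,
\begin{equation}\label{compare}
v\le\Big(\max_{\partial B_R}\frac v{W_\ve}\Big)W_\ve+CM\big(\rho^b+R^{b-\alpha}\rho^\alpha\big)\quad\text{in }B_R,
\end{equation}
where $C$ is independent of $R$. The same holds for $-v$.
\end{lemma}

\begin{proof}
We first pass to a pointwise bound. Let $r_j=2^j\sqrt\ve$, and let $F_j$ be the restriction of $Lv$ to $B_{R_0}\cap\{r_j\le\rho<2r_j\}$. Solve $-\Delta z_j=F_j$ in $B_{8r_j}$ with zero boundary values. Since $p>d$, we have $|z_j|+r_j|\nabla z_j|\le CMr_j^b$.

Take $\chi\in C_c^\infty((1/2,4))$ with $\chi=1$ on $[1,2]$, and put $z=\sum_j\chi(\rho/r_j)z_j$. The supports have bounded overlap, so
\[
|z|\le CM\rho^b,\qquad |L(v-z)|\le CM\rho^{b-2}\quad\text{in }B_{R_0}.
\]
For large $C_1$, the function $\Psi=\Psi_{b,\ve}+C_1R^{b-\alpha}W_\ve$ satisfies $L\Psi\ge\rho^{b-2}$ in $B_R$ and $\Psi\ge\rho^b$ on $\partial B_R$. Let $m$ be the maximum in \eqref{compare}. For large $C_2$, the function $v-z-mW_\ve-C_2M\Psi$ is a subsolution of $L$ that is nonpositive on $\partial B_R$. The weak maximum principle gives \eqref{compare}.
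\end{proof}

\section{Proofs of Theorems \ref{thm:upper} and \ref{thm:asym}}\label{sec:upper}

We now improve the estimates in the inclusions and in the gap in turn.

\begin{proposition}\label{prop:boot}
Let $\tau\in(0,2)$ with $\tau\ne\alpha$, and let $b_*=\min\{\alpha,\tau\}$. Let $u$ be as in Lemma \ref{lem:max}, and put $M=\|\varphi\|+\|\psi\|_\tau$. Then, with $b=b_*$,
\begin{equation}\label{Pb}
|w|\le CM\rho^b\ \text{ in }B_{R_0},\qquad \big|\partial_\nu u|_+\big|\le CM\rho^{b-2}\ \text{ on }S.
\end{equation}
The conclusions of Lemma \ref{lem:inclusion} hold in both inclusions with this $b$, and
\begin{equation}\label{errors}
\psi_i,\ J_i,\ G_i,\ Lw=O_p(M\rho^{b'-2})\quad\text{for every }b'\le\min\{b+\sigma,\tau\}.
\end{equation}
\end{proposition}

\begin{proof}
For $b=0$, \eqref{Pb} follows from Lemma \ref{lem:max} and Proposition \ref{prop:rough}.

Suppose that \eqref{Pb} holds for some $b\in[0,b_*]$. Lemma \ref{lem:inclusion} applies with $q=\psi+\partial_\nu u|_+$ and gives
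\[
N+|J_1|+|J_2|\le CM\omega_b(\rho).
\]
Let $b'\le\min\{b+\sigma,\tau\}$. Since $b'<b+1$ and $b'<2$, we have $\omega_b(\rho)\le C\rho^{b'-2}$. Also $\rho^\sigma|E|\le CM\rho^{b'-2}$. Thus Lemma \ref{lem:reduction} gives \eqref{errors}.

If moreover $b'\ge0$ and $b'\ne\alpha$, then Lemma \ref{lem:compare} with $R=R_0$ yields $|w|\le CM\rho^{b''}$, where $b''=\min\{b',\alpha\}$. By \eqref{gap2}, $|\nabla u|\le CM\rho^{b''-2}$ in $\Omega_{R_0}$. On the part of $S$ that does not bound $\Omega_{R_0}$, the weight $\rho$ is bounded below. Hence \eqref{Pb} holds with $b''$ in place of $b$.

As long as $b+\sigma\le b_*$, we take $b'=b+\sigma/2$. Once $b+\sigma>b_*$, we take $b'=\min\{b+\sigma,\tau\}$. This number differs from $\alpha$ and gives $b''=b_*$. So we reach $b=b_*$ in finitely many steps. The remaining assertions were derived from \eqref{Pb} above.
\end{proof}

When $\alpha\ge2$, the iteration cannot pass the exponent $2$, because the forcing $J_1-J_2$ need not vanish at the origin. Its leading part is the constant
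\begin{equation}\label{g}
g(u)=\sum_{i=1}^2\frac{k_i}{\beta_i^0}\,\partial_nu|_-(P_i)+\nabla\log\frac{\beta_1}{\beta_2}(0')\cdot\nabla f_2(0').
\end{equation}
Since $L(\ve+Q)=\kappa-H$, a constant forcing is resonant exactly when $\kappa=H$.

\begin{lemma}\label{lem:resonance}
Let $\kappa\ge H$, and let $u$ solve \eqref{main} with $\|\varphi\|\le1$. Then $\|u\|_{C^{1,1/4}(\overline{\cD_i})}\le C$, and there is $\eta>0$ such that in $\Omega_{R_0}$,
\begin{equation}\label{res1}
|\nabla_{x'}u|\le C,\qquad |\partial_nu-E|\le C\rho^\eta,
\end{equation}
and
\begin{equation}\label{res2}
E=\begin{cases}\dfrac{g(u)}{\kappa-H}+O(\rho^\eta),&\kappa>H,\\[2mm] c_*\,g(u)\,|\log\rho|+O(1),&\kappa=H.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:boot} with $\tau=2-\sigma/2>3/2$. It gives the bound in $C^{1,1/4}(\overline{\cD_i})$, together with
\[
N\le C,\qquad |E|\le C\rho^{-\sigma/2},\qquad |w|\le C\rho^{3/2}.
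\]
By \eqref{morrey} and interpolation, $|\nabla w|\le C(t^{-1}\rho^{3/2}+t^{1/2}\rho^{-1/2})$ for $0<t\le c_0\rho/2$. The choice $t=c\rho^{4/3}$ gives $|\nabla w|\le C\rho^{1/6}$.

Let $0<\eta\le\min\{1/6,\sigma/2\}$, with $\eta<\alpha-2$ if $\kappa>H$. Then \eqref{res1} follows from \eqref{gap}, and $G_i=O_p(\rho^\eta)$ by \eqref{Gi}. The functions $J_i$ are bounded in $C^\eta(B_{R_0})$, and
\[
J_1(0')-J_2(0')=g(u)+\nabla\log\beta_1(0')\cdot\nabla w(0')=g(u)+O(\ve^{1/12}).
\]
Thus \eqref{eqw} becomes $Lw=g(u)+O_p(\rho^\eta)$.

Let $V=(\ve+Q)/(\kappa-H)$ if $\kappa>H$, and $V=V_\ve$ if $\kappa=H$. In both cases $LV=1$, and $|V|\le C$ on $\partial B_{R_0}$. Lemma \ref{lem:compare} with $b=2+\eta$ and $R=R_0$ gives
\[
|w-g(u)V|\le C(\rho^\alpha+\rho^{2+\eta}).
\]
Dividing by $\delta=(\ve+Q)(1+O(\rho^\sigma))$, we obtain \eqref{res2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
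We may assume $\|\varphi\|=1$. If $\kappa\ge H$, all assertions follow from Lemma \ref{lem:resonance}, since $|g(u)|\le C$, and $g(u)=0$ when $\Theta=0$.

If $\kappa<H$, then $\alpha<2$. Proposition \ref{prop:boot} with $\tau\in(\alpha,2)$ gives \eqref{inside}, $|E|\le C\rho^{\alpha-2}$, and $N\le C\omega_\alpha(\rho)$. By \eqref{gap2},
\begin{equation}\label{sub}
|\nabla u-Ee_n|\le C\omega_\alpha(\rho)\quad\text{in }\Omega_{R_0}.
\end{equation}
Since $\omega_\alpha(t)=o(t^{\alpha-2})$ as $t\to0$, the proof is complete.
\end{proof}

As for perfect conductors (see \cite{KLY}), the coefficient of the leading term is found from the touching configuration. We write $u_\ve=u_\ve[\varphi]$ for the solution of \eqref{main}.

\begin{lemma}\label{lem:limit}
As $\ve\to0$, $u_\ve$ converges to a function $u_0=u_0[\varphi]$, locally uniformly in $\widetilde\Omega^0$ and in each $\overline{\cD_i^0}\setminus\{0\}$.
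\end{lemma}

\begin{proof}
By Lemma \ref{lem:max} and Proposition \ref{prop:rough}, every sequence $\ve\to0$ has a convergent subsequence. The limit is bounded, piecewise harmonic, piecewise $C^1$ in $\Omega\setminus\{0\}$, and satisfies \eqref{HC} on $S^0\setminus\{0\}$. By barriers at $\partial\Omega$, it takes the boundary values $\varphi$.

Let $v$ be the difference of two such limits. Let $\zeta_t$ equal $0$ for $|x|\le t^2$, equal $1$ for $|x|\ge t$, and be linear in $\log|x|$ in between. Testing the equations for $v$ with $\zeta_t^2v$ gives
\[
\cE(\zeta_tv,\zeta_tv)\le C\|v\|_{L^\infty}^2\Big(\int_\Omega|\nabla\zeta_t|^2+\int_{S^0}|\nabla\zeta_t|^2\Big).
\]
Since $d\ge2$, the right-hand side tends to zero with $t$. Thus $\nabla v=0$ in the connected set $\widetilde\Omega^0$. It follows that $v=0$ there and on $S^0\setminus\{0\}$. A bounded harmonic function that vanishes on the boundary except at one point is zero. So $v=0$ in $\cD_i^0$ as well.
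\end{proof}

For an admissible $u$, define
\begin{equation}\label{Aeps}
\cA_\ve(u)=\begin{cases}w(0')/W_\ve(0'),&\kappa<H,\\ g(u),&\kappa\ge H.\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:asym}]
We show that the limit
\begin{equation}\label{A}
\cA(\varphi)=\lim_{\ve\to0}\cA_\ve(u_\ve[\varphi])
\end{equation}
exists and has the stated properties. It is then linear in $\varphi$, and it is bounded by Proposition \ref{prop:boot}. Assume $\|\varphi\|=1$.

\emph{Case 1: $\kappa\ge H$.} By Lemmas \ref{lem:resonance} and \ref{lem:limit}, $u_\ve\to u_0$ in $C^1(\overline{\cD_i^0})$. Hence the limit exists and equals $g(u_0)$. The asymptotic formulas follow from \eqref{res1} and \eqref{res2}.

\emph{Case 2: $\kappa<H$.} Choose $\eta\in(0,\sigma)$ with $\tau=\alpha+\eta<2$. By \eqref{errors}, $Lw=O_p(\rho^{\alpha+\eta-2})$. Lemma \ref{lem:compare} gives, for $\sqrt\ve\le R\le R_0$,
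\begin{equation}\label{squeeze}
\min_{\partial B_R}\frac w{W_\ve}-CR^\eta\le\frac w{W_\ve}\le\max_{\partial B_R}\frac w{W_\ve}+CR^\eta\quad\text{in }B_R.
\end{equation}
Let $w_0$ be the potential drop of $u_0$. Let $m_+(R)$ and $m_-(R)$ be the maximum and minimum of $w_0/W_0$ on $\partial B_R$. They are bounded, by \eqref{Pb}. Letting $\ve\to0$ in \eqref{squeeze}, we get
\[
m_+(r)\le m_+(R)+CR^\eta,\qquad m_-(r)\ge m_-(R)-CR^\eta\qquad\text{for }r<R.
\]
So the limits $m_\pm(0)=\lim_{R\to0}m_\pm(R)$ exist.

We claim that they are equal. Let $L_0=-\Delta+\kappa/Q$ and $w_R(y)=R^{-\alpha}w_0(Ry)$. Then $|w_R|\le C|y|^\alpha$, and $L_0w_R\to0$ in $L^p_{\rm loc}(\bR^d\setminus\{0\})$ as $R\to0$. Along a sequence, $w_R$ converges locally uniformly to a solution $w_*$ of $L_0w_*=0$ in $\bR^d\setminus\{0\}$. On every sphere centered at the origin, $w_*/W_0$ has maximum $m_+(0)$ and minimum $m_-(0)$. Thus $m_+(0)W_0-w_*$ is a nonnegative solution that vanishes somewhere. Since $\bR^d\setminus\{0\}$ is connected, it vanishes identically by the strong maximum principle. This proves the claim.

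Denote the common value by $\cA(\varphi)$. Letting first $\ve\to0$ and then $R\to0$ in \eqref{squeeze}, we find that
\begin{equation}\label{ratio}
\frac{w(x')}{W_\ve(x')}\to\cA(\varphi)\quad\text{as }\ve+|x'|^2\to0.
\end{equation}
This gives \eqref{A}. Together with \eqref{sub} and \eqref{Q}, it gives the asymptotic formula.
\end{proof}

\section{Optimality}\label{sec:opt}

For $\tau\in(0,2)$, let $X_\tau$ be the space of continuous functions $\psi$ on $S^0\setminus\{0\}$ such that $|x|^{2-\tau}\psi(x)\to0$ as $x\to0$. Its norm is $\sup|x|^{2-\tau}|\psi|$. We need the following Runge property. The proof adapts the classical duality argument \cite{Lax} to the cusp domain $\widetilde\Omega^0$.

\begin{lemma}\label{lem:runge}
The functions $\partial_\nu\Phi_0[\varphi]|_+$, $\varphi\in C(\partial\Omega)$, are dense in $X_\tau$.
\end{lemma}

\begin{proof}
These functions belong to $X_\tau$ by \eqref{Phi}. A bounded linear functional on $X_\tau$ is given by a finite signed measure $z$ on $S^0\setminus\{0\}$. Suppose that $z$ annihilates all of them. We must show that $z=0$.

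For $F\in L^\infty(\widetilde\Omega^0)$, let $v_F$ solve $-\Delta v_F=F$ in $\widetilde\Omega^0$ with zero boundary values. Then $|v_F|$ is bounded by the solution of the corresponding problem in $\Omega\setminus\overline{\cD_i^0}$ with right-hand side $|F|$, extended by zero. The $W^{2,2n}$ estimate in that domain gives $|\partial_\nu v_F|\le C\|F\|_{L^{2n}}$ on $S_i^0\setminus\{0\}$. Hence there is $Z\in L^{2n/(2n-1)}(\widetilde\Omega^0)$ such that
\begin{equation}\label{Z}
\int\partial_\nu v_F\,dz=\int_{\widetilde\Omega^0}ZF\quad\text{for all }F\in L^\infty(\widetilde\Omega^0).
\end{equation}

Extend $Z$ by zero outside $\Omega$, and let $U=\bR^n\setminus\overline{\cD_1^0\cup\cD_2^0}$. For $\zeta\in C_c^\infty(U)$, we have $v_{\Delta\zeta}=\Phi_0[\zeta|_{\partial\Omega}]-\zeta$. So $\int Z\Delta\zeta=0$ by \eqref{Z}, and $Z$ is harmonic in $U$. The set $U$ is connected, because its complement is compact and star-shaped. Since $Z$ vanishes outside $\Omega$, it vanishes identically.

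Finally, let $\chi$ be smooth and supported in a small ball centered on $S_i^0\setminus\{0\}$. Let $\zeta$ be the product of $\chi$ and the signed distance to $S_i^0$. Then $v_{-\Delta\zeta}=\zeta$, and \eqref{Z} gives $\int\chi\,dz=0$. Thus $z=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
If $\kappa<H$, let $\tau'=\min\{\alpha+\sigma,2\}$ and fix $\tau\in(\alpha,\tau')$. If $\kappa\ge H$, let $\tau=3/2$ and $\tau'=2$. By Proposition \ref{prop:boot}, there is $C_0$ such that
\begin{equation}\label{Abound}
|\cA_\ve(v)|\le C_0\|\cT v\|_\tau
\end{equation}
for every admissible $v$ that vanishes on $\partial\Omega$ and has $\cT v\in L^\infty(S)$.

\medskip
\textbf{Step 1:} An approximate solution. We construct admissible functions $\hat u_\ve$ that vanish on $\partial\Omega$ and satisfy
\begin{equation}\label{uhat}
\cA_\ve(\hat u_\ve)=c_1>0,\qquad |\cT\hat u_\ve|\le C\rho^{\tau'-2},
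\end{equation}
with $c_1$ independent of $\ve$. It suffices to prescribe the traces $\hat f_i$. Fix $\chi\in C_c^\infty(B_{R_0})$ with $\chi=1$ in $B_{R_0/2}$. A trace containing the factor $\chi$ is extended by zero to the rest of $S_i$.

If $\kappa<H$, take $\hat f_i=\pm\chi W_\ve/(\kappa\beta_i^0)$. The potential drop is $\chi W_\ve$, so $c_1=1$. By Lemma \ref{lem:special}(iii), we can apply Lemma \ref{lem:inclusion} with $k=0$ and $b=\alpha$. Hence $N+|J_i|\le C\omega_\alpha(\rho)$ for $\hat u_\ve$. In $B_{R_0/2}$, the left-hand side of \eqref{fi} equals $\pm LW_\ve/(\kappa\beta_i^0)=0$. Therefore Lemma \ref{lem:reduction} gives
\[
|\cT\hat u_\ve|\le C\big(\omega_\alpha(\rho)+\rho^{\alpha+\sigma-2}\big)\le C\rho^{\tau'-2}
\]
there. On the rest of $S$, $\cT\hat u_\ve$ is bounded by the classical estimates.

If $\kappa\ge H$, then $\Theta>0$, and we take $C^2$ traces independent of $\ve$.
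\begin{itemize}
\item If $k_1>0$, let $\hat f_2=0$, and let $\hat f_1\ge0$ be nonzero and vanish on the upper boundary of $\Omega_{2R_0}$. Then $g(\hat u_\ve)>0$ by Hopf's lemma in $\cD_1$.
\item If $k_1=0<k_2$, exchange the roles of the inclusions and take $\hat f_2\le0$.
\item If $k_1=k_2=0$, let $e=\nabla\log(\beta_1/\beta_2)(0')\ne0$ and $\hat f_1=\hat f_2=\chi\,e\cdot x'$. Then $g(\hat u_\ve)=|e|^2$.
\end{itemize}
In each case $g(\hat u_\ve)$ is independent of $\ve$, the potential drop vanishes, and $N\le C$. So $\cT\hat u_\ve$ is uniformly bounded by \eqref{flux}. This proves \eqref{uhat}.

In all cases the traces are uniformly bounded and converge in $C^2_{\rm loc}(S_i^0\setminus\{0\})$. A bounded harmonic function is determined by its boundary values off one point. Together with local Schauder estimates, this shows that $\cT\hat u_\ve$ converges locally uniformly on $S^0\setminus\{0\}$ to a continuous function $\hat\psi$. Since $\tau'>\tau$, we have $\hat\psi\in X_\tau$. In the same way, $\partial_\nu\Phi_\ve[\varphi]|_+\to\partial_\nu\Phi_0[\varphi]|_+$ locally uniformly on $S^0\setminus\{0\}$ for every $\varphi$.

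\medskip
\textbf{Step 2:} The functional $\cA$ is not zero. By Lemma \ref{lem:runge}, choose $\varphi$ with
\[
\big\|\partial_\nu\Phi_0[\varphi]|_+-\hat\psi\big\|_{X_\tau}\le\frac{c_1}{2C_0}.
\]
The function $v_\ve=u_\ve[\varphi]-\Phi_\ve[\varphi]-\hat u_\ve$ vanishes on $\partial\Omega$, and
\[
\cT v_\ve=\partial_\nu\Phi_\ve[\varphi]|_+-\cT\hat u_\ve.
\]
Near the origin, $\rho^{2-\tau}|\cT v_\ve|\le C(1+\|\varphi\|)\rho^{\tau'-\tau}$ by \eqref{Phi} and \eqref{uhat}. Away from the origin, $\cT v_\ve$ converges uniformly. Hence
\[
\limsup_{\ve\to0}\|\cT v_\ve\|_\tau\le\frac{c_1}{2C_0}.
\]
Since $\cA_\ve(\Phi_\ve[\varphi])=0$, it follows from \eqref{A}, \eqref{Abound}, and \eqref{uhat} that $\cA(\varphi)\ge c_1/2$.

The two lower bounds for $|\nabla u(0)|$ follow from Theorem \ref{thm:asym}.

\medskip
\textbf{Step 3:} Blow-up inside the inclusions. Let $\alpha\le1$. We treat $\cD_1$ and assume $\cA(\varphi)>0$; the other cases differ only in sign. In this step the constants also depend on $\varphi$. Put
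\[
X=\|\nabla u\|_{L^\infty(\cD_1)},\qquad m(r)=\fint_{\partial B_r}f_1-f_1(0').
\]
Then $|m'|\le CX$. By \eqref{ratio}, there is $R_1>0$ such that $w\ge c\rho^\alpha$ in $B_{R_1}$ for small $\ve$. By \eqref{fi} and \eqref{errors},
\[
\Delta f_1=\frac{w}{\beta_1^0(\ve+Q)}+O_p(\rho^{\tau-2}).
\]
We integrate over $B_r$ and sum the errors over dyadic annuli, using $\tau-2+d>0$. This gives $m'(r)\ge cr^{\alpha-1}-Cr^{\tau-1}$ for $\sqrt\ve\le r\le R_1$. After decreasing $R_1$, we have
\begin{equation}\label{mprime}
m'(r)\ge cr^{\alpha-1}\quad\text{for }\sqrt\ve\le r\le R_1.
\end{equation}
Taking $r=\sqrt\ve$ gives $X\ge c\,\ve^{(\alpha-1)/2}$, which is the claim for $\alpha<1$.

Let $\alpha=1$. Then $X\ge c$, and \eqref{mprime} gives
\begin{equation}\label{mlower}
m(r)\ge cr-CX\sqrt\ve\quad\text{for }\sqrt\ve\le r\le R_1.
\end{equation}
Translate $P_1$ to the origin and let $v=u-u(0)$, so that $|v|\le X|x|$ in $\cD_1$. We may assume that $S_1\cap\bB_{R_1}$ lies in the graph of $h_1$. Choose $0\le\chi_\ve\le1$ supported in $[\sqrt\ve,R_1]$, equal to $1$ on $[2\sqrt\ve,R_1/2]$, and with $|\chi_\ve^{(j)}(r)|\le Cr^{-j}$ for $j=1,2$. Let $\zeta=\chi_\ve(|x|)\,x_n|x|^{-n}$. Green's formula reads
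\[
\int_{S_1}v\,\partial_\nu\zeta=\int_{\cD_1}v\,\Delta\zeta+\int_{S_1}\zeta\,\partial_\nu v|_-.
\]
Since $x_n|x|^{-n}$ is harmonic, $\Delta\zeta$ is supported in two dyadic shells, where $|\Delta\zeta|\le C|x|^{-n-1}$. On $S_1\cap\bB_{R_1}$ we have $x_n=O(|x'|^2)$, and so
\[
|\zeta|\le C|x'|^{2-n},\qquad \partial_\nu\zeta=-\chi_\ve(|x'|)\,|x'|^{-n}+O(|x'|^{1-n}).
\]
Thus both terms on the right-hand side of Green's formula are $O(X)$, and we obtain
\[
\Big|\int_0^{R_1}\chi_\ve(r)\,\frac{m(r)}{r^2}\,dr\Big|\le CX.
\]
By \eqref{mlower}, the integral is at least $c|\log\ve|-CX$. Hence $X\ge c|\log\ve|$.

\medskip
\textbf{Step 4:} Symmetric configurations. If $\varphi$ is even in $x_n$, then so is $u$. In that case $w=0$ and $g(u)=0$, so $\cA(\varphi)=0$.

Next, we claim that
\begin{equation}\label{positive}
\cA(\varphi)\ge0\quad\text{if $\varphi$ is odd in $x_n$ and $\varphi\ge0$ for $x_n>0$.}
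\end{equation}
Indeed, $u$ is odd. For $t>0$, let $v=(-u-t)_+$ in $\{x_n>0\}$ and $v=0$ elsewhere. Then \eqref{energy} gives $\cE(v,v)=0$. By \eqref{coercive}, $u\ge0$ on $S_1$, and hence in $\cD_1$. If $\kappa<H$, the claim follows from $w=2f_1\ge0$. If $\kappa\ge H$, then $2u_\ve(P_1)=w(0')\to0$. So $u_0$ attains its minimum over $\overline{\cD_1^0}$ at the origin, and
\[
\cA(\varphi)=g(u_0)=\frac{2k_1}{\beta_1^0}\,\partial_n\big(u_0|_{\cD_1^0}\big)(0)\ge0.
\]
This proves \eqref{positive}.

By Step 2 and the density of polynomials, there is a polynomial $\varphi_*$, odd in $x_n$, with $\cA(\varphi_*)\ne0$. Since $|\varphi_*|\le C|x_n|$ on $\partial\Omega$, we can apply \eqref{positive} to $Cx_n\pm\varphi_*$. This gives $C\cA(x_n)\ge|\cA(\varphi_*)|>0$.
\end{proof}

\section{Whole-space case}\label{sec:whole}

Let $\fh$ be harmonic in $\bR^n$. The problem posed in \cite{FJKL} is to find a continuous $u$ with
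\begin{equation}\label{whole}
\Delta u=0\ \text{ in }\bR^n\setminus S,\qquad \cT u=0\ \text{ on }S,\qquad u-\fh=O(|x|^{1-n})\ \text{ as }|x|\to\infty.
\end{equation}
Fix $R_*$ such that the closed inclusions lie in $\bB_{R_*/4}$.

\begin{theorem}\label{thm:whole}
Let $n\ge3$. Problem \eqref{whole} has a unique solution. Theorems \ref{thm:upper}--\ref{thm:lower} hold for it, with $\|\varphi\|$ replaced by $\|\fh\|_{L^\infty(\bB_{R_*})}$ and $\cA(\varphi)$ replaced by a linear functional $\cA_\infty(\fh)$. In particular, $\|\nabla u\|_{L^\infty(\bB_{R_*/2})}$ stays bounded as $\ve\to0$ for every $\fh$ if and only if either $\kappa>H$, or $\kappa=H$ and $\Theta=0$.
\end{theorem}

\begin{proof}
Take $\Omega=\bB_{R_*}$, and let $\varphi\in C(\partial\Omega)$ and $\ve\ge0$. In the shell $\{R_*/4<|x|<R_*\}$, we can write uniquely $u_\ve[\varphi]=\tilde\fh+v$, where $\tilde\fh$ is harmonic in $\Omega$, and $v$ is harmonic in $\{|x|>R_*/4\}$ and vanishes at infinity. The operator $\mathcal K_\ve\varphi=v|_{\partial\Omega}$ is compact on $C(\partial\Omega)$, and $\tilde\fh$ has boundary values $(I-\mathcal K_\ve)\varphi$. By Lemma \ref{lem:limit}, $\mathcal K_\ve\varphi\to\mathcal K_0\varphi$ as $\ve\to0$.

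Comparison with $|x|^{2-n}$ and \eqref{max} give
\[
\|\mathcal K_\ve\varphi\|\le2^{2-n}\max_{|x|=R_*/2}|v|\le\tfrac12\big(\|\varphi\|+\|(I-\mathcal K_\ve)\varphi\|\big).
\]
Hence $\|\varphi\|\le3\|(I-\mathcal K_\ve)\varphi\|$. By the Fredholm alternative, $I-\mathcal K_\ve$ is invertible, and its inverse has norm at most $3$.

Let $\varphi_\ve=(I-\mathcal K_\ve)^{-1}(\fh|_{\partial\Omega})$. For $\ve>0$, the function $u_\ve[\varphi_\ve]$, continued by $\fh+v$ outside $\Omega$, solves \eqref{whole}. Here $v=O(|x|^{1-n})$, because integrating \eqref{HC} over $S$ shows that the total flux is zero. Conversely, every solution of \eqref{whole} has the values $\varphi_\ve$ on $\partial\Omega$, so the solution is unique. Moreover,
\[
\varphi_\ve-\varphi_0=(I-\mathcal K_\ve)^{-1}(\mathcal K_\ve-\mathcal K_0)\varphi_0\to0.
\]

Theorem \ref{thm:upper} applies directly to $\varphi_\ve$. Applying it to $\varphi_\ve-\varphi_0$, we see that the asymptotic formulas and the lower bounds hold with $\cA_\infty(\fh)=\cA(\varphi_0)$. Harmonic polynomials are dense in $C(\partial\Omega)$, so $\cA_\infty\not\equiv0$ whenever $\cA\not\equiv0$. Away from the origin the gradient is bounded by Proposition \ref{prop:rough}. This gives the stated criterion.

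It remains to consider a symmetric configuration with $\fh=x_n$. Then $u-x_n$ is odd, and $|\nabla(u-x_n)|\le C|x|^{1-n}$ for $|x|\ge R_*$, uniformly in $\ve$. Hence $u\ge x_n/2$ on the upper half of a sufficiently large fixed sphere. The functional $\cA_\infty$ is determined by the asymptotic formulas, so it does not depend on $R_*$, and we may take this sphere as $\partial\Omega$. Then \eqref{positive} gives $\cA_\infty(x_n)\ge\cA(x_n)/2>0$.
\end{proof}

\appendix

\section{Barriers and special solutions}\label{app}

We prove Lemma \ref{lem:special}. Write $y=r\xi\in\bR^d$ and $\langle y\rangle=(1+r^2)^{1/2}$, and let
\[
L_0=-\Delta+\frac\kappa Q,\qquad L_1=-\Delta+\frac\kappa{1+Q}.
\]
Under the substitution $x'=\sqrt\ve\,y$, we have $L=\ve^{-1}L_1$ and $\rho=\sqrt\ve\,\langle y\rangle$. Let $0\le\chi\le1$ be smooth, with $\chi=0$ near the origin and $\chi=1$ for $r\ge1$.

\medskip
\emph{Proof of} (i). In polar coordinates, the identity $\Delta Q=H$ reads
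\begin{equation}\label{ground}
\Big(-\Delta_{\bS^{n-2}}+\frac H{Q(\xi)}\Big)Q(\xi)=2d\,Q(\xi).
\end{equation}
Since $Q(\xi)>0$, it is the first eigenfunction when $\kappa=H$. In that case $\lambda_1=2d$ and $\alpha=2$. By the Rayleigh quotient, $\lambda_1$ is strictly increasing in $\kappa$, and so is $\alpha$.

\medskip
\emph{Proof of} (ii). Since $\lambda_1=\alpha(\alpha+d-2)$, we have for $r\ge1$
\begin{equation}\label{power}
L_1(r^bY)=(\alpha-b)(\alpha+b+d-2)\,r^{b-2}Y+O(r^{b-4}).
\end{equation}
Put $\Psi_b=C_1\operatorname{sgn}(\alpha-b)\,\chi r^bY+C_2$, and note that $L_11>0$. For large $C_1$ and any $C_2\ge0$, we have $L_1\Psi_b\ge\langle y\rangle^{b-2}$ outside a fixed ball. For large $C_2$, this holds everywhere. Clearly $|\Psi_b|\le C\langle y\rangle^b$. Set $\Psi_{b,\ve}(x')=\ve^{b/2}\Psi_b(x'/\sqrt\ve)$.

If $b<\alpha$, then $\Psi_b>0$, and we obtain the following solvability statement:
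\begin{equation}\label{solve}
\begin{gathered}
\text{if $0\le b<\alpha$, $F$ is smooth, and $|F|\le C\langle y\rangle^{b-2}$,}\\
\text{then $L_1z=F$ has a solution in $\bR^d$ with $|z|\le C\langle y\rangle^b$.}
\end{gathered}
\end{equation}
Indeed, the solutions in $B_R$ with zero boundary values are bounded by $C\Psi_b$, and a subsequence converges as $R\to\infty$.

\medskip
\emph{Proof of} (iii). By \eqref{power}, $L_1(\chi r^\alpha Y)=O(\langle y\rangle^{\alpha-4})$. Applying \eqref{solve} with $b=\max\{\alpha-2,0\}$, we get a solution $W=\chi r^\alpha Y+O(\langle y\rangle^b)$ of \eqref{W}. It is positive for large $r$, and hence everywhere by the maximum principle. Thus $W$ is comparable to $\langle y\rangle^\alpha$.

If $\widetilde W$ is another solution, then $(1-t)W\le\widetilde W\le(1+t)W$ near infinity for each $t>0$. By the maximum principle this holds everywhere, so $\widetilde W=W$. The derivative bounds and the convergence of $W_\ve$ follow from interior estimates and scaling.

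\medskip
\emph{Proof of} (iv). Let $\kappa=H$. For a smooth function $Z$ on $\bS^{n-2}$, a direct computation gives
\[
L_0\big(-c_*Q\log r+r^2Z(\xi)\big)=c_*(d+2)Q(\xi)+\Big(-\Delta_{\bS^{n-2}}+\frac H{Q(\xi)}-2d\Big)Z.
\]
By \eqref{ground} and the Fredholm alternative, the right-hand side equals $1$ for some $Z$ if and only if $\fint Q=c_*(d+2)\fint Q^2$. We have
\[
\fint_{\bS^{n-2}}Q=\frac H{2d},\qquad \fint_{\bS^{n-2}}Q^2=\frac{H^2+2|\nabla^2Q|^2}{4d(d+2)},
\]
so this condition holds for the stated value of $c_*$.

With this $Z$, the function $V^0=\chi\,(-c_*Q\log r+r^2Z)$ satisfies $L_1V^0=1+O(\langle y\rangle^{-1})$. By \eqref{solve} with $b=1$, we can correct it to a solution of $L_1V=1$ with
\[
V=-c_*(1+Q)\log\langle y\rangle+O(\langle y\rangle^2).
\]
Since $L(\ve+Q)=0$, the function
\[
V_\ve(x')=\ve V(x'/\sqrt\ve)-c_*(\ve+Q(x'))\log\sqrt\ve
\]
has the required properties. \qed

\end{document}
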